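\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{P\Omega}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{{}^2G_2}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Where the Suzuki and small Ree groups are maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite almost simple groups which have a maximal subgroup
whose socle is a Suzuki group or a small Ree group, apart from the one
undecided case of $\Sz(8)$ in $E_8$. The new part of the classification is for
classical groups, and holds in all dimensions and characteristics. No computer
calculations are needed beyond those in the published tables.
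\end{abstract}

\section{Introduction}
Wilson \cite{Wilson} proved that the Monster has no subgroup $\Sz(8)$, and so
removed one of the last candidates for a new maximal subgroup of a sporadic
group. The sporadic classification has since been finished by Dietrich, Lee,
Pisani and Popiel \cite{DLP,DLPP}. The wider aim is to know the maximal
subgroups of all the almost simple groups, so it is natural to ask in which of
them a Suzuki group is the socle of a maximal subgroup. We treat the small Ree
groups at the same time.

The answer for alternating groups is contained in \cite{LPS}, and for
exceptional groups it is known except for $\Sz(8)$ in $E_8$
(see Section~\ref{rest}). For classical groups, Aschbacher's theorem
\cite{Asch} reduces the question to deciding which irreducible representations
give maximal subgroups. This is tabulated in \cite{BHR} up to dimension $12$.
In higher dimensions, work has mostly dealt with one type of overgroup at a
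time: groups of Lie type in \cite{LSS,Seitz}, imprimitive groups in
\cite{HHM}, and tensor products and extraspecial normalizers in
\cite{MT1,MT2}. Several of our lemmas overlap with special cases of these
papers, and our method of comparing degrees with the Landazuri--Seitz bounds is
that of \cite{LSS,Seitz}. What we add is the exact answer for these two
families, with no restriction on the field.

Throughout, $S$ is $\Sz(q)$ with $p=2$, or $\Ree(q)$ with $p=3$, where $q=p^f$
and $f\ge3$ is odd. We put $r=\sqrt{pq}$. The Borel subgroup $B$ has index
$N=q^2+1$ or $q^3+1$ respectively. By a \emph{module} we mean a non-trivial
absolutely irreducible module $V$, in prime characteristic $\ell$, for a
perfect central extension $H$ of $S$ which acts faithfully. We write $V$ over
its smallest field. Let $\Omega$ be $\Omega(V)$ if $H$ fixes a non-degenerate
quadratic form, otherwise $\Sp(V)$ or $\mathrm{SU}(V)$ if $H$ fixes a
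symplectic or unitary form, and otherwise $\mathrm{SL}(V)$. Then $S$ is a
subgroup of the simple group $T(V)=\Omega/Z(\Omega)$.

A module in characteristic $\ell\ne p$ is called \emph{special} if either
\begin{enumerate}
\item it is the heart of the permutation module on the $N$ cosets of $B$, that
is, the sum-zero submodule modulo its constant vectors; or
\item $S=\Sz(8)$, $\ell=5$, and it is $\Lambda^3W$ or the $35$-dimensional
summand of $S^2W$, where $W$ is an $8$-dimensional module for a double cover
of $S$.
\end{enumerate}

\begin{theorem}\label{main}
Let $T$ be a non-abelian finite simple group, and if $S=\Sz(8)$ assume that
$T$ is not of type $E_8$. Then some almost simple group with socle $T$ has an
almost simple maximal subgroup with socle $S$, not containing $T$, if and only
if one of the following holds.
\begin{enumerate}
\item $T=A_n$, and $S$ is the socle of one of the maximal primitive subgroups
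of $A_n$ or $S_n$ determined in \cite{LPS}.
\item $T=T(V)$ for a non-special module $V$ in characteristic $\ell\ne p$.
\item $S=\Sz(q)$, and $T=\Sp_4(q)$ or $\Sz(q^s)$ with $s$ an odd prime.
\item $S=\Ree(q)$, and $T=G_2(q)$ or $\Ree(q^s)$ with $s$ an odd prime.
\item $S=\Sz(32)$ and $T=E_8(5)$.
\end{enumerate}
\end{theorem}

We have not been able to remove the hypothesis on $E_8$ here. That group does
contain $\Sz(8)$ in characteristic $0$ \cite{GR}, and we do not decide when
its normalizer is maximal in the finite groups.

Most of the paper is devoted to the following more precise statement.
\begin{theorem}\label{yes}
Let $V$ be a non-special module of dimension $n\ge13$ in characteristic
$\ell\ne p$, and let $T=T(V)$. Then every proper subgroup of $T$ which contains
$S$ normalizes $S$. Hence $N_G(S)$ is maximal in $G$ whenever
$T\le G\le\Aut(T)$ and $G=TN_G(S)$.
\end{theorem}
We then show that the other modules give nothing, not even novelties.
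\begin{theorem}\label{no}
Let $V$ be special, or of dimension greater than $12$ in characteristic $p$.
Then $N_G(S)$ is not maximal in any almost simple group $G$ with socle $T(V)$.
\end{theorem}
For the Suzuki groups, the degrees in Lemma~\ref{degrees} now give the
following.
\begin{corollary}
The group $\Sz(q)$, $q\ge32$, is the socle of a maximal subgroup of an almost
simple classical group of dimension $n$ precisely for
$$n=4,\quad (q-1)r/2,\quad q^2+1,\quad (q-1)(q\pm r+1).$$
For $\Sz(8)$ the dimensions are
$4,8,14,16,24,35,40,48,56,64,65,91,104$.
\end{corollary}

\section{The representations}
The Schur multiplier of $S$ is trivial, except that it is $2^2$ for $\Sz(8)$.
The outer automorphism group is cyclic of order $f$, and consists of field
automorphisms. The maximal subgroups are given in \cite{Suzuki,KlG2}, and they
show that \emph{every proper subgroup of index less than $2N$ is conjugate to
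$B$}. The group $B/B'$ is a cyclic group of order $q-1$, inverted by the Weyl
group.

\begin{lemma}\label{degrees}
Let $V$ be a module of dimension $n$ in characteristic $\ell\ne p$.
\begin{enumerate}
\item We have $n<2(N-1)$.
\item If $q>8$ then $n\ge d$, where $d=(q-1)r/2$ for $\Sz(q)$ and $d=q(q-1)$
for $\Ree(q)$.
\item If $S=\Sz(q)$ with $q>8$, then either $n$ is $d$, $q^2+1$ or
$(q-1)(q\pm r+1)$, or $V$ is the heart, of dimension $q^2$ or $q^2-1$.
\item If $S=\Sz(8)$, then $n\in\{14,35,63,64,65,91\}$ when $H=S$, and
$n\in\{8,16,24,40,48,56,64,104\}$ when $H=2.S$. The module is orthogonal unless
$n=14$, when it is not self-dual. The degree $8$ occurs only for $\ell=5$, and
for that prime the degrees are $8,14,35,40,48,56,63,65$.
\end{enumerate}
\end{lemma}
\begin{proof}
The largest ordinary degree is $(q-1)(q+r+1)$ for $\Sz(q)$, is $104$ for
$2.\Sz(8)$, and is $(q^2-1)(q+r+1)$ for $\Ree(q)$ \cite{Suzuki,Atlas,Ward}.
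This gives (1). For (2) see \cite{LanS}, for (3) see \cite{Burk}, and for (4)
see \cite{ModAtlas,HM}.
\end{proof}
For $q>8$ it follows that
\begin{equation}\label{big}
d\ge124,\qquad \tfrac12d(d-1)-2>2N,\qquad 2^{d/2-2}>2N.
\end{equation}

In characteristic $p$, Steinberg's tensor product theorem \cite{Steinberg}
says that the irreducible representations of $S$ are the products
\begin{equation}\label{tensor}
V_0\otimes V_1^{(p)}\otimes\cdots\otimes V_{f-1}^{(p^{f-1})},
\end{equation}
and that these are pairwise non-isomorphic. Here each $V_i$ has dimension $1$
or $4$ if $p=2$, and $1$, $7$ or $27$ if $p=3$. Put $n_S=4$ or $7$
respectively.

\begin{lemma}\label{defdim}
Suppose that $S$ has a non-trivial projective representation of dimension $m$
over $\FF_t$ or $\FF_{t^2}$, where $t=p^a$. Put $k=f/(f,a)$. Then $k$ is odd,
$t\ge q^{1/k}$, and $m\ge n_Sk$. If $t=2$, the field is $\FF_2$ and $m=4f$,
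then the representation is the natural one on $\FF_q^4$.
\end{lemma}
\begin{proof}
The multiplier is a $p$-group, so the representation is linear. Over the
algebraic closure it has a composition factor (\ref{tensor}) with $j\ge1$
non-trivial terms. As $f$ is odd, the Galois group of either field permutes the
$f$ positions as a semiregular group of order $k$. The stabilizer of our
composition factor has order at most $j$, so at least $k/j$ conjugates occur.
Thus $m\ge n_S^jk/j\ge n_Sk$, and equality forces $j=1$.
\end{proof}

For a simple group $K$ of Lie type, let $e(K)$ be the least degree of a
non-trivial projective representation in a non-defining characteristic. Lower
bounds for $e(K)$, unless otherwise attributed, come from \cite{LanS}; see
\cite[Table 5.3.A]{KL}. In particular, if $K$ is classical of dimension $m\ge7$
over $\FF_t$, then
\begin{equation}\label{LS}
e(K)\ge\tfrac12(t^{m/2}-1).
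\end{equation}

\section{Eliminating the geometric overgroups}
In this section and the next two, $V$ and $T$ are as in Theorem~\ref{yes}, and
$M$ is a maximal subgroup of $T$ containing $S$. We use Aschbacher's classes
$\mathcal C_1,\ldots,\mathcal C_8$ as defined in \cite{KL}. Since $H$ is
perfect and absolutely irreducible, the choice of field and of $\Omega$ rules
out $\mathcal C_1$, $\mathcal C_3$, $\mathcal C_5$ and $\mathcal C_8$.

The modules of dimension $N$ are monomial. Nevertheless they do not lie in a
member of $\mathcal C_2$, because the coordinate lines are not orthogonal.
\begin{lemma}
The group $M$ is not in $\mathcal C_2$.
\end{lemma}
\begin{proof}
Otherwise $H$ is transitive on the summands of a decomposition of $V$. There
are fewer than $2N$ summands, so there are exactly $N$, each of dimension $1$.
Then $H=S$, by Lemma~\ref{degrees}(4), and $V$ is induced from a linear
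character $\lambda$ of $B$. The Weyl group inverts $\lambda$, so Mackey's
formula gives $\mathrm{Hom}_S(V,V^*)\ne0$. Hence $\Omega$ is orthogonal or
symplectic. In such a group, a $\mathcal C_2$-decomposition with more than two
summands consists of non-degenerate subspaces. Therefore $\lambda^2=1$. But now
Mackey's formula gives $\dim\mathrm{End}_S(V)=2$, contrary to absolute
irreducibility.
\end{proof}

\begin{lemma}
The group $M$ is not in $\mathcal C_4$ or $\mathcal C_7$.
\end{lemma}
\begin{proof}
A tensor decomposition has at most $\log_2n<N$ factors, so $S$ fixes each of
them, and acts on each projectively and irreducibly. For $q>8$ this gives
$n\ge d^2>2N$. For $q=8$ it gives $n\ge14^2$, unless $\ell=5$. In that case
$n\le65$, so $n=8^2$, which is not one of the degrees.
\end{proof}

\begin{lemma}
The group $M$ is not in $\mathcal C_6$.
\end{lemma}
\begin{proof}
Otherwise $n=s^m$ for a prime $s$, and $S$ embeds in $\Sp_{2m}(s)$. Suppose that
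$s\ne p$. For $q>8$ we get $n\ge2^{d/2}>2N$. For $q=8$ we get $n\ge5^4$ if
$s=5$, and $n\ge3^7$ if not. All of these are too large.

So $s=p$, and $2m\ge n_Sf$ by Lemma~\ref{defdim}. For $p=3$ this gives
$n\ge q^{7/2}>2N$. For $p=2$ it gives $n\ge q^2$, so $n=q^2$, and $S$ acts on
$\FF_2^{2m}$ as on its natural module. Since $V$ is not special, $S=\Sz(8)$ and
$V$ is orthogonal of dimension $64$. The relevant subgroup of $\Omega$
normalizes $2^{1+12}_+$, so $S$ fixes a quadratic form of plus type on
$\FF_2^{12}$. This form has $2079$ non-zero singular vectors. However, the
orbits of $S$ on the non-zero vectors have lengths $455$ and $3640$, so there
is no such form.
\end{proof}

By Aschbacher's theorem, $M$ is therefore almost simple. Its socle $K$ is
absolutely irreducible on $V$, and $T$ is the classical group attached to this
representation of $K$. As $M/K$ is soluble, $K$ contains $S$. We assume that
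$K\ne S$, and eliminate in turn each possibility allowed by the classification
of the finite simple groups.

\section{Eliminating the alternating and sporadic overgroups}
\begin{lemma}
The group $K$ is not alternating.
\end{lemma}
\begin{proof}
If $K=A_m$, then $m\ge N\ge65$ and $n<2m$. The only non-trivial irreducible
projective representation of $A_m$ of so small a degree is the fully deleted
permutation module \cite[\S5.3]{KL}. Thus $m\le n+2<2N$, and $S$ has one orbit
of length $N$ and fixes the other points. Let $P$ be the permutation module on
this orbit. Its composition factors are $V$ and at most two trivial modules.

If $\ell$ divides $N$, then $P$ has two trivial factors outside its heart, so
the heart is $V$. If not, then $P$ is the direct sum of the trivial module and
the heart. The heart is self-dual with no fixed vectors, so it cannot have just
the two composition factors $V$ and $1$. Again it is $V$. Hence $V$ is special,
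which is a contradiction.
\end{proof}

\begin{lemma}
The group $K$ is not sporadic.
\end{lemma}
\begin{proof}
We use \cite{Atlas}, and the minimal degrees in \cite{Jansen}. The group $S$
has elements of order $q+r+1$, and no sporadic group has elements of order more
than $119$. So $q$ is $8$, $27$ or $32$. If $q=32$, then $41$ divides $|K|$, so
$K$ is the Monster, whose degrees are too large. If $q=27$, then $3^9\cdot37$
divides $|K|$, which is impossible.

If $q=8$, then $13$ divides $|K|$ and $n\le104$, so $K$ is $\mathrm{Ru}$,
$\mathrm{Co}_1$, $\mathrm{Suz}$ or $\mathrm{Fi}_{22}$. For $\mathrm{Ru}$ the
only available degree is $28$ \cite{HM}, which is not a degree of $H$. In the
other three groups, consider the maximal subgroups of order divisible by $91$.
They show that $S$ would lie in $G_2(4)$ or $\Omega_7(3)$. The first is excluded
by Lemma~\ref{defdim}, and the second by Lemma~\ref{degrees}(4).
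\end{proof}

\section{Eliminating the overgroups of Lie type}
Now let $K$ be of Lie type over $\FF_t$, in characteristic $u$. If $K$ is
classical, let $W$ be its natural module, and put $m=\dim W$. There are three
cases, according as $u$ is $p$, or $\ell$, or neither.

\begin{lemma}
The prime $u$ is $p$ or $\ell$.
\end{lemma}
\begin{proof}
If not, then $n\ge e(K)$, and Lemma~\ref{degrees} applies to the projective
representations of $S$ in characteristic $u$.

Let $q>8$. If $K$ is classical, then $m\ge d$, so $e(K)>2N$ by (\ref{big}) and
(\ref{LS}). If $K$ is exceptional, then it has a projective representation of
dimension at most $248$, and at most $56$ unless it has type $E_8$. So $q=32$
and $K=E_8(t)$, and then $e(K)>t^{27}>2N$.

Let $q=8$, so that $u$ is odd. If $K$ is classical, then either $m\ge14$, or
$u=5$ and $m\ge8$. So $e(K)\ge312$. The groups of types $G_2$ and $\Ree$ have
$7$-dimensional representations, and do not contain $S$. For the other
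exceptional groups, $e(K)\ge t^3(t^2-1)\ge216$. In each case $e(K)>n$.
\end{proof}

\begin{lemma}
The prime $u$ is not $p$.
\end{lemma}
\begin{proof}
Suppose that $u=p$. It is enough to show that $e(K)\ge2(N-1)$. Define $k$ as in
Lemma~\ref{defdim}.

First let $K$ be classical, so that $m\ge n_Sk$. For $p=3$, the bound
(\ref{LS}) gives $e(K)\ge(q^{7/2}-1)/2>2q^3$. For $p=2$ we show that
$e(K)>q^3/3$, which exceeds $2q^2$.
\begin{itemize}
\item If $K$ is linear or unitary, then $e(K)\ge t^{m-1}/2\ge q^3/2$.
\item If $K$ is orthogonal, we may take $m\ge8$. As $k$ is odd, $m-3\ge3k$, so
$e(K)\ge t^{m-3}/2\ge q^3/2$.
\item If $K=\Sp_4(t)$, then $k=1$ and $e(K)\ge q(q-1)^2/2>q^3/3$.
\item If $K=\Sp_m(t)$ with $m\ge6$, then $m-1\ge11k/3$, so
$e(K)\ge\frac3{16}t^{m-1}\ge\frac34q^3$.
\end{itemize}
The small groups which are exceptions to these bounds on $e(K)$ do not satisfy
$m\ge4k$.

Next let $K$ be of type $F_4$, $E_6$ or ${}^2E_6$, $E_7$, $E_8$, and put
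$h=12,18,18,30$ respectively. Every prime other than $p$ which divides $|K|$
divides $t^i-1$ for some $i\le h$. A primitive prime divisor of $(N-1)^2-1$,
regarded as a power of $p$ minus $1$, divides $N$ and hence $|K|$. Therefore
$(N-1)^2\le t^h$. Unless $K=F_4(2)$, we have
$e(K)\ge t^{h/2}(t^2-1)>2(N-1)$. If $K=F_4(2)$, then $S=\Sz(8)$. But no maximal
subgroup of $F_4(2)$ has order divisible by $5\cdot7\cdot13$ \cite{Atlas}.

For the remaining types we claim that $k=1$, so that $t$ is a power of $q$. For
${}^2B_2$, $G_2$ and $\Ree$ this follows from Lemma~\ref{defdim}. For ${}^3D_4$
and ${}^2F_4$ it follows from the same lemma, by induction on $t$, using the
lists of maximal subgroups \cite{Kl3D4,Malle}. Now:
\begin{itemize}
\item if $K$ has type ${}^3D_4$ or ${}^2F_4$, then $e(K)\ge t^3(t^2-1)>2q^3$;
\item if $K=G_2(t)$ and $p=2$, then $e(K)\ge t(t^2-1)>2q^2$;
\item if $K=G_2(t)$ and $p=3$, then $e(K)\ge t^4+t^2>2q^3$, by results of Hiss
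and Shamash (see \cite{Tiep});
\item if $K$ has the same type as $S$, then $t\ge q^3$, and $e(K)>q^4$.
\end{itemize}
This covers all types.
\end{proof}

In the last case we use L\"ubeck's tables \cite{Lubeck} of small irreducible
representations in the defining characteristic, together with the tensor
product theorem.

\begin{lemma}
The prime $u$ is not $\ell$.
\end{lemma}
\begin{proof}
Suppose that $u=\ell$, and first let $K$ be exceptional. As before, $S$ is
$\Sz(8)$, or else $S=\Sz(32)$ and $K=E_8(t)$. In the latter case $n\le1271$, so
$n=248$, which is not a degree of $\Sz(32)$. So $S=\Sz(8)$. Since $S$ has no
projective representation of dimension at most $7$ in odd characteristic, it
does not lie in $G_2(t)$ or $\Ree(t)$, nor, by \cite{Kl3D4}, in ${}^3D_4(t)$.
The degrees up to $104$ of the other exceptional groups are among $25$, $26$,
$27$, $52$, $56$, $77$, $78$. Only $56$ is a degree of $H$. But this module is
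symplectic for $E_7$, and orthogonal for $H$.

Hence $K$ is classical. Then $V$ is not the image of $W$ under an automorphism,
since otherwise $K=T$. By \cite[Proposition 5.4.11]{KL}, either
$n\ge\frac12m(m-1)-2$, or $V$ is a spin module and $n\ge2^{m/2-1}$. If $q>8$,
then $m\ge d$, and this contradicts (\ref{big}).

So $S=\Sz(8)$, and $n\le104$ forces $m\le14$. The centre of the relevant cover
of $S$ acts on $W$ by scalars. Hence $W$ is irreducible for this cover, of
dimension $14$ or $8$.

If $m=14$, then $W$ is not self-dual, so $K$ is linear or unitary. Now $n=91$,
and $V$ is a twist of $\Lambda^2W$ or its dual. Thus $V$ is orthogonal for $H$
but not self-dual for $K$, contrary to $K\le T$.

If $m=8$, then $\ell=5$ and $W$ is orthogonal for the cover of $S$, so $K$ is
not symplectic. If $K$ is linear or unitary, then comparison of degrees gives
$n=56$ or $63$. The first module is not self-dual for $K$. The second is the
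adjoint module, whose restriction to $S$ contains $\Lambda^2W$ and is
reducible. So $K$ has type $D_4$, and $n=35$ or $56$. Each such module is
obtained from an $8$-dimensional module by taking the non-trivial summand of
the symmetric square, or the exterior cube. Therefore $V$ is special, which is
the final contradiction.
\end{proof}

We have shown that $K=S$, so that $M=N_T(S)$. For the last assertion of
Theorem~\ref{yes}, suppose that $N_G(S)\le L<G$. Then $G=TL$, so $L\cap T$ is a
proper subgroup of $T$ containing $S$, and it normalizes $S$. Since
$C_T(S)=1$, the socle of $L\cap T$ is $S$. Hence $L$ normalizes $S$, and
Theorem~\ref{yes} is proved.

\section{The modules which give no maximal subgroups}
To prove Theorem~\ref{no}, it suffices in each case to find a simple group
$\hat S$, with $S<\hat S<T=T(V)$, which is normalized by $N_{\Aut(T)}(S)$. For
then $N_G(S)<N_G(\hat S)<G$. In all cases $T$ is orthogonal of dimension more
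than $12$, so its automorphisms are induced by semilinear similarities.

\begin{lemma}
Theorem~\ref{no} holds for the special modules.
\end{lemma}
\begin{proof}
The heart is written over $\FF_\ell$, and $S_N$ fixes a quadratic form on it.
(If $\ell=2$, then $p=3$ and $4$ divides $N$.) Since $\Aut(S)$ permutes the $N$
points, the normalizer of $S$ in $\mathrm{GL}(V)$ is generated by the scalars
and a subgroup of $S_N$. So we may take $\hat S=A_N$.

In the other case, $W$ embeds $S$ in $\Or_8^+(5)$ \cite{KlO8}, and $V$ is the
restriction of an orthogonal module for $\Omega_8^+(5)$ over $\FF_5$. An outer
automorphism of $S$ permutes the three double covers cyclically, and also the
three modules of dimension $35$. So it does not fix $V$, and
$N_{\Aut(T)}(S)=S$. We may take $\hat S=\Or_8^+(5)$.
\end{proof}

\begin{lemma}
Theorem~\ref{no} holds for the modules in characteristic $p$.
\end{lemma}
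\begin{proof}
Let $\hat S$ be $\Sp_4(q)$ or $G_2(q)$, according as $p$ is $2$ or $3$. Each
$V_i$ in (\ref{tensor}) extends to $\hat S$. The same formula therefore defines
an irreducible module $\hat V$ for $\hat S$ which restricts to $V$.

The map $V\mapsto\hat V$ commutes with twisting by field automorphisms, so $V$
and $\hat V$ have the same smallest field. Moreover $\hat V$ is orthogonal. For
$p=3$ this is because each factor is orthogonal, and for $p=2$ because it is a
product of at least two symplectic modules. Since the form fixed by $S$ is
unique up to scalars, $\hat S<T$.

Let $g$ be a semilinear map normalizing $S$. After multiplying it by an element
of $S$, we may assume that it induces a field automorphism $\phi$. Then the
twist of $V$ by $\phi$ is isomorphic to its twist by the automorphism of the
scalars which belongs to $g$. The same is therefore true of $\hat V$. So there
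is a map $g'$, semilinear for the same automorphism, which normalizes $\hat S$
and induces $\phi$ on it. By Schur's lemma $g^{-1}g'$ is a scalar. Thus $g$
normalizes $\hat S$.
\end{proof}

\section{The other simple groups}\label{rest}
It remains to assemble Theorem~\ref{main}.

If $T$ is alternating, then an almost simple maximal subgroup with socle $S$ is
primitive, and \cite{LPS} gives case (1). If $T$ is sporadic, there are no
examples in the lists of maximal subgroups \cite{Survey,DLP,DLPP}; for the
Monster and $\Sz(8)$ this is the result of \cite{Wilson}.

Let $T$ be classical. In dimension at most $12$, the tables of \cite{BHR},
which include the groups with exceptional graph automorphisms, give just
$\Sz(q)<\Sp_4(q)$ and $\Sz(8)<\Or_8^+(5)$. Both are maximal, and the second
belongs to case (2). In higher dimensions, the non-abelian composition factors
of the geometric maximal subgroups are classical or alternating \cite{KL}. So a
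maximal subgroup with socle $S$ comes from a module $V$ with $T=T(V)$, and
Theorems~\ref{yes} and~\ref{no} give case (2).

Finally, let $T$ be exceptional. For types ${}^2B_2$, $\Ree$, $G_2$, ${}^3D_4$,
${}^2F_4$, $F_4$, $E_6$ and ${}^2E_6$ the maximal subgroups are completely known
\cite{Suzuki,KlG2,Coop,Kl3D4,Malle,CrF4} (see also \cite{BHR}), and the
examples are those in cases (3) and (4). For $E_7$, the only undecided socles
are groups $\PSL_2(t)$, and $S$ does not occur among the known ones
\cite{CrE7}.

For $E_8$ in characteristic $p$, with $S\ne\Sz(8)$, Craven \cite{CrMed} shows
that a maximal subgroup with socle $S$ arises from the Frobenius fixed points
of a positive-dimensional subgroup. The Frobenius map here is an ordinary one,
so these fixed points have no Suzuki or Ree component, and there are no
examples. In other characteristics, the only subgroup $S\ne\Sz(8)$ of $E_8$ is
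$\Sz(32)$ in characteristic $5$ \cite{LieS}. By Saxl, Wales and Wilson
\cite{SWW}, it is unique up to conjugacy, it lies in $E_8(5)$, and its
normalizer $\Sz(32){:}5$ is maximal there. Over a larger field it lies in a
subfield subgroup. This is case (5), and Theorem~\ref{main} follows.

\end{document}
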